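\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newcommand{\gev}{\;\mathrm{GeV}}
\newcommand{\tev}{\;\mathrm{TeV}}
\newcommand{\cp}{\mathcal{CP}}
\newcommand{\Sb}{s_\beta}
\newcommand{\Cb}{c_\beta}
\newcommand{\Tb}{t_\beta}
\newcommand{\Rgg}{R_{\gamma\gamma}}

\begin{document}

\begin{center}
{\large\bf The Maximal two Photon Rate of a Higgs Boson\\[.4em]
in the NMSSM with an Arbitrarily Heavy Second Doublet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Parameter scans have shown that doublet--singlet mixing in the
Next-to-Minimal Supersymmetric Standard Model (NMSSM) can enhance the two
photon rate of a Higgs boson at $125\gev$. We determine the reach of this
mechanism analytically for the $Z_3$-symmetric model, including the leading
top/stop correction to the Higgs potential. We prove that in a stable vacuum
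the reduced couplings to down-type fermions, gauge bosons and higgsinos obey
$C_d=C_V+C_s$, up to a remainder that vanishes for a heavy second doublet.
Our bound on the remainder is uniform in the singlet mass and in the higgsino
mass $\mu$, and it assumes neither small mixing nor alignment. In the limit we
obtain the sum rule
$\sqrt{\Rgg}+0.21\sqrt{R_{\tau\tau}}=1.21\sqrt{R_{VV}}$ and the maximum of
$\Rgg$ as a function of $\lambda v/\mu$. We show that the maximum is
approached in absolutely stable vacua of the Higgs potential, with either the
lightest or the second-lightest $\cp$-even state at $125\gev$. The enhancement
is thus limited by the chargino mass and does not decouple with the heavy
Higgs bosons. For $\lambda\le0.7$ the maximal rate is $1.8$, $1.17$ and $1.04$
times the Standard Model value for $|\mu|\simeq150$, $280$ and $520\gev$.
\end{abstract}

\section{Introduction}

A central aim of the LHC programme is to find out whether the Higgs boson at
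$125\gev$ belongs to a larger Higgs sector. The Run~2 combinations of ATLAS
and CMS~\cite{data} leave room only for moderate deviations from the Standard
Model (SM), and no further Higgs boson has been established. One would
therefore like to know which deviations remain possible if the additional
doublet states are out of reach, and what their observation would imply.

Benbrik et al.~\cite{Benbrik} scanned the Minimal Supersymmetric Standard
Model (MSSM) and its singlet extension, the NMSSM~\cite{review}. They found
that the two photon rate normalised to the SM, $\Rgg$, can exceed unity for
either of the two lightest $\cp$-even states. In the MSSM this is due to light
staus, or to a $b\bar b$ width that is reduced by doublet mixing or by
$\Delta_b$ corrections. In the NMSSM the $b\bar b$ width can also be reduced
by a singlet admixture, as pointed out by Ellwanger~\cite{Ellwanger}. The
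NMSSM scan of \cite{Benbrik} covered $M_{H^\pm}\le1\tev$ and $\tan\beta\le6$.

The NMSSM mechanism has since been studied extensively. The higgsino loop was
analysed in \cite{SHS,CIJY}, and exact relations between mixing angles and
parameters of the general NMSSM were given in \cite{CIJY,JSY,CIJP}. For a light
singlet, Ref.~\cite{JSY} concluded that the higgsinos have to be light,
provided that the heavy doublet lies below about $250\sqrt{\tan\beta}\gev$.
Large $\tan\beta$ was explored in \cite{BOP}, and the alignment limit in
\cite{align}. Recent work on the excesses at $95\gev$ combines expansions
around that limit with scans~\cite{Lian}. We are not aware of a bound on the
enhancement that covers all singlet and higgsino masses and is shown to be
optimal.

We derive such a bound for the $Z_3$-symmetric model. Our first result,
Eq.~\eqref{main}, is an inequality for the down-type coupling that holds for
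any doublet mass $M_A\gtrsim500\gev$. Its new ingredient is that vacuum
stability controls the one term that is not fixed by the composition of the
state. It yields an upper limit on the higgsino mass in the heavy doublet
region left open in \cite{JSY}. Our second result is the set of possible rates
for a heavy doublet, Eq.~\eqref{rates}, together with its maximum,
Eq.~\eqref{Rmax}. Our third result is the converse: these rates are realised
in stable vacua, for both mass orderings. This extends the NMSSM enhancement
of \cite{Benbrik} to arbitrarily large $M_{H^\pm}$ and shows that our bound
cannot be improved there.

In Section~\ref{sec:model} we fix the notation. Section~\ref{sec:loop}
specifies the approximations and derives the stability constraint. The results
are obtained and compared with the literature in Section~\ref{sec:analysis},
and we conclude in Section~\ref{sec:concl}. All numbers come from evaluating
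the formulas given; no scan has been performed.

\section{The NMSSM}
\label{sec:model}

\subsection{General considerations}

We consider the $\cp$-conserving model with
$W\supset\lambda\hat S\hat H_2\cdot\hat H_1+\frac13\kappa\hat S^3$. The Higgs
potential is
\begin{align}
V={}&m_1^2|H_1|^2+m_2^2|H_2|^2+m_S^2|S|^2
+|\lambda H_2\cdot H_1+\kappa S^2|^2
+\lambda^2|S|^2\big(|H_1|^2+|H_2|^2\big)\nonumber\\
&+\big(\lambda A_\lambda S\,H_2\cdot H_1+\tfrac13\kappa A_\kappa S^3
+\mathrm{c.c.}\big)\nonumber\\
&+G\big(|H_1|^2-|H_2|^2\big)^2+\tfrac12g_2^2|H_1^\dagger H_2|^2
+\delta|H_2|^4 .
\label{pot}
\end{align}
Here $G=M_Z^2/(4v^2)$, $v=174\gev$, and $\delta\ge0$ is the leading top/stop
correction. In the vacuum $|H_1|=v_1=v\Cb$, $|H_2|=v_2=v\Sb$,
$H_2\cdot H_1=-v_1v_2$ and $S=v_s$, where $\Sb,\Cb,\Tb$ stand for
$\sin\beta,\cos\beta,\tan\beta$. We take $\lambda>0$ and $\Tb>1$, and define
\begin{equation}
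\mu=\lambda v_s,\qquad k=\kappa v_s,\qquad
r=\frac{v}{v_s}=\frac{\lambda v}{\mu},\qquad
M_A^2=\frac{\mu(A_\lambda+k)}{\Sb\Cb}.
\end{equation}

\subsection{The Higgs sector}

We rotate the $\cp$-even doublet fields to $h=\Cb\phi_1+\Sb\phi_2$ and
$H=\Sb\phi_1-\Cb\phi_2$, and denote the singlet by $s$. With
$\Delta=4\delta v_2^2$, the squared mass matrix has the well-known
entries~\cite{review,align}
\begin{equation}
\begin{aligned}
M_{hh}&=M_Z^2\cos^22\beta+\lambda^2v^2\sin^22\beta+\Delta\Sb^2,\\
M_{HH}&=M_A^2+(M_Z^2-\lambda^2v^2)\sin^22\beta+\Delta\Cb^2,\\
M_{hH}&=-D/\Tb,\qquad D\equiv M_{hh}-M_Z^2\cos2\beta-2\lambda^2v^2\Sb^2,\\
M_{hs}&=2\lambda v\mu-2\Sb\Cb\,(rM_A^2\Sb\Cb+\lambda vk),\\
M_{Hs}&=\cos2\beta\,(rM_A^2\Sb\Cb+\lambda vk),\\
M_{ss}&=r^2M_A^2\Sb^2\Cb^2-r\lambda vk\,\Sb\Cb+kA_\kappa+4k^2 .
\end{aligned}
\label{matrix}
\end{equation}
Let $(u_h,u_H,u_s)$ be a unit eigenvector with eigenvalue $m^2$. We do not
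specify its position in the spectrum. Its couplings to gauge bosons and to up-
and down-type fermions, relative to the SM, are
\begin{equation}
C_V=u_h,\qquad C_u=u_h-u_H/\Tb,\qquad C_d=u_h+\Tb u_H .
\label{couplings}
\end{equation}

\subsection{The neutralino and chargino sectors}

We take the gauginos to be heavy. The light chargino is then a higgsino of
mass $|\mu|$. Its coupling to the Higgs state, relative to that of a SM
fermion of the same mass, is
\begin{equation}
C_s=r\,u_s .
\end{equation}
For $\Tb\to\infty$ the three light neutralino masses are the moduli of the
roots of $(z-2k)(z^2-\mu^2)-\lambda^2v^2z$. For $\mu,k>0$ one root lies below
$-\mu$, one between $0$ and $\min(\mu,2k)$, and one above $\max(\mu,2k)$.
Evaluating the polynomial at $z=m/2<\mu$ shows that Higgs decays to
neutralinos are closed if
\begin{equation}
2k>\frac m2\left(1+\frac{\lambda^2v^2}{\mu^2-m^2/4}\right).
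\label{neut}
\end{equation}

\section{Higher-order corrections and constraints}
\label{sec:loop}

\subsection{General considerations}

Our statements about mixing and stability are exact for the potential
\eqref{pot}, in which $\delta$ is a free parameter. Other loop corrections to
the potential are omitted. The term that drives our results does not, however,
rely on the supersymmetric relations between couplings. Consider an arbitrary
renormalisable $Z_3$-symmetric potential, with coefficients $\lambda_{S1}$,
$\lambda_{S2}$ and $\lambda_M$ for $|S|^2|H_1|^2$, $|S|^2|H_2|^2$ and
$(S^{*2}H_2\cdot H_1+\mathrm{c.c.})$. Differentiation gives
\begin{equation}
M_{Hs}=\cos2\beta\Big(\frac{v}{v_s}M_A^2\Sb\Cb+\lambda_Mvv_s\Big)
+(\lambda_{S1}-\lambda_{S2})\,vv_s\sin2\beta ,
\end{equation}
where $M_A^2$ is again the $\cp$-odd doublet entry. The part proportional to
$M_A^2$ is the same as in Eq.~\eqref{matrix}.

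\subsection{Loop-induced production and decay}
\label{sec:rates}

Until Section~\ref{sec:interplay} the sfermions are taken to be heavy. For
$m=125\gev$ the $W$ and top loops contribute $-8.3\,C_V$ and $1.8\,C_u$ to the
two photon amplitude. The higgsino contributes $\frac43F(\tau)C_s$,
where~\cite{Djouadi}
\begin{equation}
F(\tau)=\frac{3}{2\tau^2}\big[\tau+(\tau-1)\arcsin^2\!\sqrt\tau\,\big],
\qquad \tau=\frac{m^2}{4\mu^2}.
\end{equation}
We will need the rates only for $C_u=C_V$ and a negligible $H^\pm$ loop. The
reduced photon coupling is then
\begin{equation}
C_\gamma=C_V-a\,C_s,\qquad a=0.205\,F(\tau),
\label{Cgamma}
\end{equation}
with $0.205\le a\le0.23$ for $|\mu|\ge100\gev$. The cross section times
branching ratio into a final state $X$, relative to the SM, is
\begin{equation}
R_X=\frac{C_V^2\,C_X^2}{b\,C_d^2+(1-b)\,C_V^2},
\label{RX}
\end{equation}
where $b=0.645$ is the SM branching ratio into down-type fermions~\cite{YR4}.
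Eq.~\eqref{RX} neglects the change of the total width due to $C_\gamma$. It
also neglects bottom loops, whose relative effect is up to about
$0.1\,|1-C_d/C_V|$. Decays into non-SM particles can only lower $R_X$.

\subsection{Constraints on the parameter space}
\label{sec:constraints}

\subsubsection*{Theoretical constraints}

As in \cite{Benbrik}, we require the electroweak vacuum to be stable. For the
upper bounds it suffices to compare it with one other point in field space.
We keep $H_2$ fixed and multiply the vacuum values of \emph{both} $H_1$ and $S$
by a real number $y$. Along this line $V=f_0+f_2y^2+f_3y^3+f_4y^4$, with
\begin{equation}
f_3=\tfrac23\kappa A_\kappa v_s^3-2\lambda\kappa v_s^2v_1v_2,\qquad
f_4=\kappa^2v_s^4+\lambda^2v_s^2v_1^2+Gv_1^4 .
\end{equation}
The potentially large parameters $m_1^2$ and $A_\lambda$ enter only $f_2$,
which is fixed by stationarity at $y=1$: $2f_2+3f_3+4f_4=0$. Hence
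$V(1)-V(0)=-f_3/2-f_4$. The condition $V(1)\le V(0)$, divided by $v_s^2/3$,
reads
\begin{equation}
kA_\kappa+3k^2\ \ge\ 3r\lambda vk\,\Sb\Cb-\eta_0,\qquad
\eta_0=3\lambda^2v^2\Cb^2+\tfrac34r^2M_Z^2\Cb^4 .
\label{stab}
\end{equation}
For $v\to0$ this is the familiar condition in the pure singlet
direction~\cite{review}. Other directions have been studied in \cite{vacua}.

We use $\lambda\le0.7$, as required by perturbativity. We also assume that
$M_{hh}$, which grows only logarithmically with the stop masses, is bounded.
In numerical estimates we take $M_{hh}\le(140\gev)^2$.

\subsubsection*{Bounds from direct searches}

The LEP chargino limit gives $|\mu|\ge100\gev$. For the second doublet we
assume
\begin{equation}
M_A\ge4\max(m,\lambda v),
\label{domain}
\end{equation}
that is, $M_A\ge500\gev$ for $m=125\gev$. Further experimental constraints
would only remove points, so our upper bounds remain valid when they are
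imposed.

\section{Analysis}
\label{sec:analysis}

We distinguish two regimes.
\begin{itemize}
\item[(i)] Finite $M_A$\\
This is any point satisfying the constraints of
Section~\ref{sec:constraints}.
\item[(ii)] The heavy doublet limit\\
This is any sequence of such points with bounded $m$ and
$\Tb v^2/M_A^2\to0$. The parameters $\Tb$, $\mu$, $\kappa$ and $A_\kappa$ may
otherwise vary freely. Every sequence with $M_A\to\infty$ and bounded $\Tb$ is
included.
\end{itemize}

\subsection{Couplings of $\cp$-even Higgs bosons at finite $M_A$}

Let $N=M_{HH}-m^2$. Eqs.~\eqref{matrix} and \eqref{domain} give
\begin{equation}
N\ \ge\ M_A^2-\lambda^2v^2\sin^22\beta-m^2\ \ge\ \tfrac78M_A^2\ \ge\ 14m^2 .
\label{Nbound}
\end{equation}
The $H$ row of the eigenvalue equation is $Nu_H=-M_{hH}u_h-M_{Hs}u_s$.
Multiplying it by $\Tb$, we find
\begin{equation}
N\,(C_d-C_V)=\rho M_A^2\,C_s+D\,C_V+|\cos2\beta|\,\Tb\,\lambda v\,ku_s,
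\qquad \rho=\Sb^2|\cos2\beta| .
\label{exact}
\end{equation}
In the MSSM limit only the term with $D$ survives, and $C_d-C_V$ falls like
$1/M_A^2$. The first term is not suppressed in this way. The last term
contains $k$, which the mass matrix alone does not restrict, because
$A_\kappa$ can be adjusted to keep $M_{ss}$ fixed. We now show that stability
bounds the product $ku_s$.

We eliminate $u_H$ from the $h$ and $s$ rows, multiply them by $u_h$ and $u_s$
respectively, and subtract. This gives
\begin{equation}
\Big(M_{ss}-\frac{M_{Hs}^2}{N}-m^2\Big)u_s^2
=\Big(M_{hh}-\frac{M_{hH}^2}{N}-m^2\Big)u_h^2\ \le\ (M_{hh}-m^2)\,u_h^2 .
\label{schur}
\end{equation}
To bound the left-hand side from below, set $X=rM_A\Sb\Cb$ and
$Y=\lambda vk/M_A$. Then $M_{Hs}=M_A(X+Y)\cos2\beta$, and inserting
Eq.~\eqref{stab} into $M_{ss}$ produces the same combination $X+Y$:
\begin{equation}
M_{ss}\ \ge\ X^2+2XY+k^2-\eta_0=(X+Y)^2+k^2-Y^2-\eta_0 .
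\end{equation}
Consequently
\begin{equation}
M_{ss}-\frac{M_{Hs}^2}{N}\ \ge\ k^2-Y^2-\eta_0-(X+Y)^2\,\frac TN,\qquad
T=M_A^2\cos^22\beta-N .
\end{equation}
If $T\le0$ the last term can be dropped. Suppose $T>0$ and put
$\zeta=M_A^2\sin^22\beta$. Eqs.~\eqref{domain} and \eqref{Nbound} imply
$T\le m^2-\frac{15}{16}\zeta$. Since $X^2=r^2\zeta/4$, maximising over $\zeta$
gives $X^2T\le r^2m^4/15$. With $N\ge14m^2$ we obtain
\begin{equation}
(X+Y)^2\,\frac TN\ \le\ \frac{2X^2T+2Y^2m^2}{N}\ \le\
\frac{r^2m^2}{105}+\frac{Y^2}{7}.
\end{equation}
Finally $Y^2\le k^2/16$ by Eq.~\eqref{domain}. In both cases, therefore,
\begin{equation}
M_{ss}-\frac{M_{Hs}^2}{N}\ \ge\ \frac{13}{14}k^2-\eta,\qquad
\eta=\eta_0+\frac{r^2m^2}{105}.
\end{equation}
Combining this with Eq.~\eqref{schur} yields
\begin{equation}
k^2u_s^2\ \le\ \Omega^2\equiv
\frac{14}{13}\Big[(m^2+\eta)\,u_s^2+(M_{hh}-m^2)\,u_h^2\Big].
\label{Omega}
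\end{equation}
Thus $|ku_s|$ is at most of electroweak size, whatever the values of $\mu$,
$M_A$ and the singlet mass. In a stable vacuum a large $k$ makes the singlet
heavy, and a heavy singlet cannot mix strongly without lowering $m$.

Eqs.~\eqref{exact} and \eqref{Omega} give our first result. \emph{Every point
of regime (i) satisfies}
\begin{equation}
\boxed{\ \left|\,C_d-C_V-\frac{\rho M_A^2\,C_s+D\,C_V}{N}\right|\ \le\
\frac{\Tb\,\lambda v\,\Omega}{N}\ }
\label{main}
\end{equation}
Let $E=(|D|+\Tb\lambda v\Omega)/N$. Since $u_s^2\le1-C_V^2$, a deviation
$|C_d-C_V|>E$ implies
\begin{equation}
|\mu|\ \le\ \frac{\rho M_A^2}{N}\;
\frac{\lambda v\sqrt{1-C_V^2}}{|C_d-C_V|-E}.
\label{mubound}
\end{equation}

As an illustration, consider all points with $m=125\gev$, $C_V^2\ge0.9$,
$M_A\ge2\tev$ and $\Tb\le t_{\max}=3(M_A/\mathrm{TeV})^2$. For
$M_A\ge4.5\tev$ this includes every $\Tb\le60$. These points have
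$\Tb\Omega\le t_{\max}\times75\gev$, $|D|\le2.8\times10^4\gev^2$ and
$N\ge0.992M_A^2$, so that $E\le0.035$. A deviation $|C_d-C_V|\ge0.15$ then
requires $|\mu|\le340\gev$, however heavy the second doublet is.

We now compare with the literature. In the general NMSSM, $M_{Hs}$ is
independent of $M_A$, and the limit on $\mu$ found in \cite{JSY} weakens as the
doublet becomes heavier. The $Z_3$ symmetry and vacuum stability together
remove this dependence. The leading term of Eq.~\eqref{exact} is implicit in
known expansions around alignment, for instance Eq.~(2.15) of the first paper
in \cite{Lian}. Eq.~\eqref{main} bounds the rest without any such expansion.
Stability is essential for this. The two $Z_3$-symmetric examples in Section~3
of \cite{BOP} suppress the $b\bar b$ coupling of a light scalar with $r<0.1$,
by means of the last term in Eq.~\eqref{exact}. They have $k>500\gev$ and
$A_\kappa\simeq-4k$. They therefore violate Eq.~\eqref{stab} and are at best
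metastable.

\subsection{$\cp$-even Higgs decays in the heavy doublet limit}

In regime (ii) the quantities $D$, $\Omega$ and $C_s$ are bounded, and
$M_A^2/N=1+\mathcal O(v^2/M_A^2)$. It remains to control
$1-\rho=3\Cb^2-2\Cb^4$. The $h$ row of the eigenvalue equation shows that
\begin{equation}
M_{hs}u_s=2\lambda v\mu\,u_s-2M_A^2\Sb^2\Cb^2\,C_s-2\Sb\Cb\,\lambda v\,ku_s
\label{hrow}
\end{equation}
is bounded. With Eq.~\eqref{Omega} and $\Sb^2>1/2$ this gives
$M_A^2\Cb^2|C_s|=\mathcal O(v|\mu|)$. Multiplying by $|C_s|\le\lambda v/|\mu|$
we get $\Cb C_s=\mathcal O(v/M_A)$, uniformly in $\mu$. Eqs.~\eqref{main} and
\eqref{couplings} now imply $u_H\to0$ and
\begin{equation}
\boxed{\ C_d=C_V+C_s,\qquad C_u=C_V\ }
\label{sumrule}
\end{equation}
up to terms $\mathcal O(v/M_A)+\mathcal O(\Tb v^2/M_A^2)$, uniformly in all
other parameters.

The $H^\pm$ loop disappears in the same limit. The doublet components couple
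to $H^+H^-$ with strength $\mathcal O(v)$. The singlet coupling is proportional
to
\begin{equation}
\lambda v\big[2\mu+(A_\lambda+2k)\sin2\beta\big]u_s
=M_{hs}u_s+4M_A^2\Sb^2\Cb^2C_s+4\Sb\Cb\lambda v\,ku_s ,
\end{equation}
which tends to zero after division by $M_{H^\pm}^2\simeq M_A^2$. For bounded
$\mu$ and $\kappa$ these conclusions also hold in a metastable vacuum, since
$\lambda|ku_s|\le|\kappa\mu|$ can then replace Eq.~\eqref{Omega}.

Eq.~\eqref{sumrule} has a simple interpretation. Once $H_1$ is integrated out,
the $Z_3$ symmetry forbids a renormalisable down-type Yukawa coupling. The
leading operator is $S^*H_2^\dagger QD^c$, so that $m_b\propto v_sv_2$, while
$\mu\propto v_s$. The reduction of the $b\bar b$ width and the higgsino loop
are thus governed by the same number,
\begin{equation}
w\equiv1-\frac{C_d}{C_V}=-\frac{C_s}{C_V}.
\end{equation}
The normalisation of the eigenvector gives $C_V^2=1/(1+w^2/r^2)$.
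Eqs.~\eqref{Cgamma} and \eqref{RX} then lead to our second result,
\begin{equation}
\begin{gathered}
R_{VV}=\frac{1}{(1+w^2/r^2)(1-2bw+bw^2)},\\
\Rgg=(1+aw)^2R_{VV},\qquad R_{b\bar b}=R_{\tau\tau}=(1-w)^2R_{VV}.
\end{gathered}
\label{rates}
\end{equation}
When $C_d$ and $C_\gamma$ have the SM sign, eliminating $w$ gives
\begin{equation}
\sqrt{\Rgg}+a\sqrt{R_{\tau\tau}}=(1+a)\sqrt{R_{VV}},\qquad a\simeq0.21 .
\label{ratesum}
\end{equation}
This relation depends on the model parameters only through the form factor in
$a$. Being homogeneous, it is unaffected by non-SM decay modes.

We next maximise $\Rgg$ at fixed $\lambda$ and $\mu$. For $w\le0$ we have
$\Rgg\le1$, because
\begin{equation}
1-2bw+bw^2-(1+aw)^2=-2(a+b)w+(b-a^2)w^2\ge0 .
\label{negw}
\end{equation}
For $w>0$ the derivative of $\Rgg$ has the sign of $r^2q(w)-w\,p(w)$, where
\begin{equation}
q=a+b-b(1+a)w,\qquad p=1-3bw+b(2-a)w^2+abw^3 .
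\end{equation}
For $0.205\le a\le0.23$ and $w\ge0$ one has $p\ge1-1.935w+1.14w^2>0.17$. Hence
$\Rgg$ decreases wherever $q\le0$. Where $q>0$, the derivative of $wp/q$ has the
sign of $(wp)'q+b(1+a)wp$, and
\begin{equation}
(wp)'\ \ge\ 1-3.87w+3.42w^2+0.52w^3 .
\end{equation}
This cubic is positive on $[0,0.4]$, and its minimum on $w\ge0$, at
$w\simeq0.51$, exceeds $-0.02$. For $w\ge0.4$ we have $b(1+a)wp>0.05$, while
$q<0.88$. Thus $wp/q$ increases strictly from $0$ to $\infty$, and $\Rgg$ has a
unique global maximum $w_*$:
\begin{equation}
\boxed{\ \Rgg^{\max}=\frac{(1+aw_*)^2}{(1+w_*^2/r^2)(1-2bw_*+bw_*^2)},\qquad
\frac{\lambda^2v^2}{\mu^2}=\frac{w_*\,p(w_*)}{q(w_*)}\ }
\label{Rmax}
\end{equation}
For small $r$ this becomes $\Rgg^{\max}=1+(a+b)^2r^2+\mathcal O(r^4)$. At fixed
$w>0$ the rate increases with $r^2$ and with $a$. The maximum therefore
increases with $\lambda$ and decreases with $|\mu|$, and a measured enhancement
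sets an upper limit on the chargino mass. Table~\ref{tab} lists some values.
Its lower rows show the theoretical reach of the mechanism; they are not
compatible with the measured fermionic rates.

\begin{table}[htb]
\centering
\begin{tabular}{cccccc}
\hline
$w_*$ & $\lambda v/|\mu|$ & $|\mu|$ for $\lambda=0.7$ & $\Rgg^{\max}$
& $R_{VV}$ & $R_{\tau\tau}$\\
\hline
0.05 & 0.236 & $517\gev$ & 1.04 & 1.02 & 0.92\\
0.10 & 0.325 & $375\gev$ & 1.09 & 1.04 & 0.84\\
0.20 & 0.435 & $280\gev$ & 1.17 & 1.07 & 0.69\\
0.40 & 0.556 & $219\gev$ & 1.32 & 1.12 & 0.40\\
0.73 & 0.808 & $151\gev$ & 1.82 & 1.37 & 0.10\\
\hline
\end{tabular}
\caption{The maximal two photon rate in the heavy doublet limit and the
accompanying rates, from Eqs.~\eqref{rates} and \eqref{Rmax} with $a=0.21$.}
\label{tab}
\end{table}

If a second $\cp$-even state remains light, Eq.~\eqref{sumrule} applies to it
as well, with its own value $w'$. Orthogonality of the two eigenvectors gives
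\begin{equation}
w\,w'=-\lambda^2v^2/\mu^2 .
\end{equation}
The opposite signs of the two shifts were noted in \cite{BOP}. Here their
product is fixed as well.

The composition that was found in \cite{Benbrik} to favour a large $\Rgg$ has
$C_d=0$, a doublet fraction of about $0.4$ and a singlet fraction of about
$0.6$. In our limit $C_d=0$ means $w=1$, with doublet fraction $r^2/(1+r^2)$.
This equals $0.40$ at the corner $\lambda=0.7$, $\mu=150\gev$ of that scan. The
comparison is only indicative, since for $M_{H^\pm}\le1\tev$ one has to use
Eq.~\eqref{main} rather than its limit. In the general NMSSM the pattern
$R_{VV}\simeq1$, $R_{\tau\tau}\simeq0.5$, $\Rgg\ge1.5$ is possible~\cite{CIJY}.
For the same $R_{VV}$ and $R_{\tau\tau}$, Eq.~\eqref{ratesum} predicts
$\Rgg=1.13$. The sum rule can thus discriminate between the two scenarios.

\subsection{Realisation of the maximal rate in a stable vacuum}

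It remains to show that every value of $w$ occurs. We fix $\lambda,\mu>0$, an
angle $|\theta|<\pi/2$, the mass $m'\neq m$ of the second light scalar and the
mass $m_a$ of the light pseudoscalar. The matrix $L$ with
\begin{equation}
\begin{gathered}
L_{hh}=m^2\cos^2\theta+m'^2\sin^2\theta,\qquad
L_{ss}=m^2\sin^2\theta+m'^2\cos^2\theta,\\
L_{hs}=(m'^2-m^2)\sin\theta\cos\theta
\end{gathered}
\end{equation}
has eigenvalues $m^2$ and $m'^2$, the first with eigenvector
$(\cos\theta,-\sin\theta)$. We define $\delta$, $x$, $k>0$ and $A_\kappa$ by
\begin{equation}
\begin{gathered}
4(G+\delta)v^2=L_{hh},\qquad 2\lambda v\mu(1-x)=L_{hs},\\
4k^2=L_{ss}+\tfrac13m_a^2,\qquad kA_\kappa=-\tfrac13m_a^2 ,
\end{gathered}
\label{family}
\end{equation}
and let $\Tb\to\infty$ with $M_A=\sqrt x\,\mu\Tb$. This sequence belongs to
regime (ii). It follows the well-known relation $M_A\approx\mu\Tb$~\cite{MNZ}.
Eliminating $H$ from Eq.~\eqref{matrix} gives a $2\times2$ matrix that converges
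to $L$. The two light masses therefore tend to $m$ and $m'$, and
$w\to r\tan\theta$.

We claim that \emph{for sufficiently large $\Tb$ the electroweak vacuum is the
global minimum of Eq.~\eqref{pot}}, including charged and $\cp$-violating
directions, provided that $x>0$, $\delta>0$ and
\begin{equation}
\kappa^2+\lambda^2(x-1)<2\kappa\sqrt\delta,\qquad
0<m_a^2\,L_{hh}<9m^2m'^2 .
\label{cond}
\end{equation}

We first confine all competing minima to a bounded set. By the stationarity
conditions, $m_1^2/\Tb^2\to x\mu^2$ and $A_\lambda/\Tb\to x\mu$, while $m_2^2$,
$m_S^2$ and the vacuum energy converge. Write $\varphi_i=|H_i|$ and
$\varphi_s=|S|$. We drop the non-negative $D$-terms and use, for
$0<\epsilon<1$,
\begin{align}
|\lambda H_2\cdot H_1+\kappa S^2|^2+\lambda^2\varphi_s^2\varphi_1^2
&\ge\kappa^2\varphi_s^4-2\lambda\kappa\varphi_s^2\varphi_1\varphi_2
+\lambda^2\varphi_s^2\varphi_1^2
\ge\kappa^2\varphi_s^4-\kappa^2\varphi_s^2\varphi_2^2,\nonumber\\
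(1-\epsilon)m_1^2\varphi_1^2-2\lambda A_\lambda\varphi_s\varphi_1\varphi_2
&\ge-\lambda^2x_\epsilon\,\varphi_s^2\varphi_2^2 ,
\end{align}
where $x_\epsilon=A_\lambda^2/[(1-\epsilon)m_1^2]\to x/(1-\epsilon)$. This gives
\begin{align}
V\ \ge\ {}&\epsilon m_1^2\varphi_1^2+\kappa^2\varphi_s^4+\delta\varphi_2^4
-\big[\kappa^2+\lambda^2(x_\epsilon-1)\big]\varphi_s^2\varphi_2^2\nonumber\\
&+m_2^2\varphi_2^2+m_S^2\varphi_s^2-\tfrac23\kappa|A_\kappa|\varphi_s^3 .
\end{align}
For small $\epsilon$ and large $\Tb$, the first condition in Eq.~\eqref{cond}
bounds the quartic part from below by a fixed positive multiple of
$\varphi_s^4+\varphi_2^4$. All configurations at or below the vacuum energy
therefore lie in a $\Tb$-independent bounded set of the variables
$(\xi,H_2,S)$, where $\xi=\Tb H_1$.

In these variables $V$ is a polynomial with convergent coefficients. With
$P=(|H_2|^2-v^2)/(2v)$ and $Q=(|S|^2-v_s^2)/(2v_s)$ its limit is, up to a
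constant,
\begin{align}
V_\infty={}&x\mu^2|\xi-\xi_0|^2+L_{hh}P^2+2L_{hs}PQ+4k^2Q^2\nonumber\\
&+\tfrac13\kappa A_\kappa\big(2\,\mathrm{Re}\,S^3-3v_s|S|^2+v_s^3\big).
\end{align}
The doublet $\xi_0$ arises from completing the square and has
$|\xi_0|=|S||H_2|/v_s$. The last bracket is at most
$(\varphi_s-v_s)^2(2\varphi_s+v_s)\le4v_sQ^2$. Since $\kappa A_\kappa<0$,
\begin{equation}
V_\infty\ \ge\ x\mu^2|\xi-\xi_0|^2+L_{hh}P^2+2L_{hs}PQ
+\big(L_{ss}-\tfrac19m_a^2\big)Q^2 .
\end{equation}
The quadratic form in $(P,Q)$ has determinant $m^2m'^2-L_{hh}m_a^2/9$, which is
positive by the second condition in Eq.~\eqref{cond}. Hence $V_\infty\ge0$, with
equality only for $P=Q=0$, $S^3=v_s^3$ and $\xi=\xi_0$. Up to gauge and $Z_3$
transformations this is the electroweak vacuum.

In unitary gauge for $H_2$, the Hessian of $V_\infty$ at this point is positive
definite, because $x\mu^2$, $L$ and $m_a^2$ are positive. On the bounded set,
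$V$ converges to $V_\infty$ uniformly with all derivatives. For large $\Tb$,
every global minimum of $V$ thus lies, up to symmetries, in a fixed small
neighbourhood of this point in which $V$ is strictly convex. The electroweak
vacuum is a stationary point in that neighbourhood, and so it is the global
minimum. This proves the claim.

The conditions \eqref{cond} can be met for every $\theta$. Take $m=125\gev$,
$m_a=70\gev$ and $m'\to m$. Then $x\to1$, $2\sqrt\delta\to0.49$ and
$k\to65.7\gev$, so that $\kappa=\lambda k/\mu<0.47$ for all $\lambda\le0.7$ and
$\mu\ge100\gev$. Both conditions hold strictly, and hence they hold for $m'$ in
an interval on \emph{either} side of $m$. Decays into pairs of light Higgs
bosons are closed. For $\mu\ge150\gev$ the right-hand side of Eq.~\eqref{neut}
is below $113\gev$, so decays into neutralinos are closed as well.

This is our third result. \emph{For every $\lambda\le0.7$ and $\mu\ge150\gev$,
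all rates \eqref{rates}, including the maximum \eqref{Rmax}, are limits of
rates in absolutely stable vacua of the Higgs potential. The state at $125\gev$
can be chosen to be the lightest or the second-lightest $\cp$-even Higgs
boson.}

The two scalars need not be close in mass. For $\lambda=0.6$, $\mu=250\gev$,
$\tan\theta=1/3$ and $m_a=70\gev$, Eqs.~\eqref{cond} and \eqref{neut} hold both
for $m'=95\gev$ (where $x=1.04$, $\kappa=0.13$) and for $m'=150\gev$ (where
$x=0.96$, $\kappa=0.18$). In both cases $\Rgg=1.14$, $R_{VV}=1.08$ and
$R_{\tau\tau}=0.80$, with $M_A\simeq\Tb\times250\gev$.

Three limitations of the construction should be noted. First, we have not
imposed LHC searches for the light states or dark matter constraints. Second,
if one requires $\lambda^2+\kappa^2\le0.5$, the choice $m'\simeq m$ needs
$\lambda\lesssim0.65$ at $\mu=150\gev$ and $\lambda\lesssim0.69$ at
$\mu=300\gev$. Third, the stability proof is asymptotic and gives no explicit
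threshold in $\Tb$, whereas perturbative Yukawa couplings end the sequence at
$\Tb\approx60$, i.e.\ at $M_A\approx60\mu$. None of this affects the upper
bounds.

\subsection{Interplay with the MSSM mechanisms}
\label{sec:interplay}

The NMSSM also contains the $\Delta_b$ and stau effects discussed in
\cite{Benbrik}, and one may ask whether they reinforce the singlet mechanism.
For heavy squarks and gluinos, the $\Delta_b$ correction is a contribution to
$m_b$ proportional to $v_sv_2$, which induces a singlet coupling~\cite{HP}. At
fixed $\Delta_b\neq-1$, Eq.~\eqref{sumrule} gives
\begin{equation}
C_b=\frac{C_d+\Delta_b(C_u+C_s)}{1+\Delta_b}\ \to\ C_d .
\end{equation}
Our limit is therefore unchanged by the resummed $\tan\beta$-enhanced vertex
corrections.

Light staus enhance the photon coupling through their left--right mixing entry
$y_\tau(A_\tau v_1-\lambda v_sv_2)$~\cite{stau}. We keep both terms of this entry
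fixed and neglect the small $D$-term couplings. The Higgs state couples to the
two terms with weights $C_d$ and $C_u+C_s$, which coincide by
Eq.~\eqref{sumrule}. The stau loop thus adds $\sigma C_d$ to $C_\gamma$, where
$\sigma$ is its value for a SM-like Higgs boson. It follows that
\begin{equation}
\frac{C_\gamma}{C_V}=(1-w)(1+\sigma)+w\,(1+a).
\end{equation}
For $0\le w\le1$ this never exceeds $1+\max(a,\sigma)$. The singlet admixture
that suppresses the $b\bar b$ coupling reduces the stau loop by the same
factor.

\section{Conclusions}
\label{sec:concl}

We have determined how far doublet--singlet mixing can enhance the two photon
rate in the $Z_3$-symmetric NMSSM with a heavy second doublet. We used the
tree-level potential with the leading top/stop correction and the effective
coupling approximation of Section~\ref{sec:rates}.

Vacuum stability bounds the product of $\kappa v_s$ and the singlet component
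of a light Higgs boson. This gives the inequality \eqref{main} for all
$M_A\gtrsim500\gev$, and an upper limit on the higgsino mass that does not
weaken as $M_A$ grows. For a heavy doublet, the $b\bar b$ suppression and the
higgsino loop are controlled by a single parameter. The rates then obey the sum
rule \eqref{ratesum}, and $\Rgg$ is bounded by Eq.~\eqref{Rmax}. We have shown
that this bound is optimal for $\mu\ge150\gev$, for both mass orderings.

Searches for heavy doublet states alone therefore cannot close this mechanism.
Its test lies in the chargino sector. For heavy doublets, gauginos and
sfermions and $\lambda\le0.7$, a two photon excess of $10\%$ requires a
higgsino below about $375\gev$, together with reduced $b\bar b$ and $\tau\tau$
rates.

\end{document}
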